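# Vanishing coefficients of the Yablonskii–Vorob'ev polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coefficients of the special polynomials of the second Painlevé hierarchy are studied for the members of order $2m$ with $p=2m+1$ prime, including the classical case $m=1$. All coefficients of a polynomial are represented by a single $p$-adic expansion. It is proved that at most $O(\log n)$ of the coefficients allowed by symmetry vanish. For all but $O(X^{1/2+\varepsilon})$ indices $n\le X$, none vanishes apart from one forced exception. Exact $p$-adic orders are found under an explicit condition on $n$. Modulo 2, the rescaled classical polynomials are identified with division polynomials of an elliptic curve.

## 1. Introduction

The equation $u_{zz}=2u^3+zu+n$ has the rational solution $u=(\ln (Q_{n-1}/Q_n))_z$, where $Q_0=1$, $Q_1=z$ and
$$Q_{n+1}Q_{n-1}=zQ_n^2-4\,(Q_nQ_n''-Q_n'^2).$$
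The member of order $2m$ of its hierarchy leads in the same way to polynomials $Q_n^{[m]}$, with $Q_n^{[1]}=Q_n$ [7]. Throughout, $p=2m+1$ is prime. Write $n=pk+r$ with $|r|\le m$, and put
$$w=w(k)=\tfrac12k(pk+2r+1),\qquad \sigma=\begin{cases}1,&r=m,\\0,&r\ne m.\end{cases}$$
Then
$$Q_n^{[m]}(z)=\sum_{l=0}^{w}A_{n,pl}\,z^{n(n+1)/2-pl}.\tag{1.1}$$

Demina and Kudryashov [8] showed for $p=3,5,7$ that only these powers occur. They obtained a recursion for the coefficients and computed the first few as polynomials in $n$. For $p=3$, Kaneko and Ochiai [12] found the lowest coefficient, proved that the ratios of the next ones to it are polynomials in $k$, and reduced $Q_n$ modulo odd primes. Taneda [16] showed that the coefficient of $z^4$ is zero when $n\equiv1\pmod 3$, and Roffelsen [15] that $4^l$ divides $A_{n,3l}$. Bonneux, Dunning and Stevens [4] expressed such coefficients through cores, quotients and characters.

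These recursions and signed sums do not show whether a coefficient far from both ends is zero. To our knowledge it was not known which terms of (1.1) are really present. We prove the following.

1. For every $n>m$, at most $6\log_pw$ of the $w+1$ coefficients vanish.
2. Under an explicit condition on $n$, every coefficient has the form $A_{n,pl}=\binom wl(l+1-w)^\sigma U$ with $U\equiv1\pmod p$.
3. For all but $O(X^{1/2+\varepsilon})$ indices $n\le X$, the coefficient $A_{n,pl}$ vanishes if and only if $\sigma=1$ and $l=w-1$.
4. The parity of every number $4^{-l}A_{n,3l}$ is given by a division polynomial. This proves an observation made numerically in [12].

Section 2 gives the expansion and statement 1. Section 3 describes how the expansion depends on $n$. Statements 2, 3 and 4 are proved in sections 4, 5 and 6.

## 2. Method applied

Let $v$ be the valuation of $\mathbb C_p$ with $v(p)=1$, let $|x|=p^{-v(x)}$, and let $\mathcal O$ be the closed unit disc. We write
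$$(x)_i=x(x-1)\cdots(x-i+1),\qquad c_i=i-\lfloor i/p\rfloor\ge 2i/3 .$$
Implied constants may depend on $p$ and $\varepsilon$. Facts on symmetric functions are taken from [13, Ch. I].

For a partition $\lambda$ of $N$ with hook product $H_\lambda$, put $\Theta_\lambda=H_\lambda s_\lambda$. This is a polynomial in the power sums $t_1,t_2,\dots$. Its coefficients are central character values, hence integers. Setting $t_1=z$, $t_p=t$ and all other $t_j=0$ gives
$$\Theta_\lambda(z,t)=\sum_l a_l(-t)^lz^{N-pl},\qquad a_l=\frac{(-1)^lH_\lambda\,\chi^\lambda(p^l1^{N-pl})}{p^l\,l!\,(N-pl)!}.$$
For the staircase $\delta_n=(n,n-1,\dots,1)$ one has $Q_n^{[m]}(z)=\Theta_{\delta_n}(z,-4^m)$ [2, 11]. Thus $A_{n,pl}=4^{ml}a_l$.

In this section $\lambda$ is arbitrary and $w$ is its $p$-weight, the number of its hook lengths divisible by $p$. For $\delta_n$ this agrees with section 1, because $\delta_n$ has $n+1-j$ hooks of length $2j-1$.

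**Lemma 2.1.** *The degree of $\Theta_\lambda(1,t)$ is $w$, the number $a_w$ is a $p$-adic unit, and*
$$\Theta_\lambda(1,t)=a_w\sum_{i=0}^we_i(1-t)^{w-i},\qquad e_0=1,\quad v(e_i)\ge c_i .$$

*Proof.* Let $\mathbf a$ be the specialization $t_1=t_p=t_{p^2}=\dots=1$, with all other $t_j=0$. Its complete symmetric functions are the coefficients of the Artin–Hasse exponential, so every $s_\mu(\mathbf a)$ lies in $\mathbb Z_p$.

Put $t=1+p\tau$. Our specialization is the sum of $\mathbf a$ and the specialization with $t_{pj}=pt'_j$ and $t_j=0$ for $p\nmid j$, where
$$t'_1=\tau,\qquad t'_p=t'_{p^2}=\dots=-1/p,\qquad t'_j=0\ \text{ otherwise}.$$
Let $\kappa$ be the $p$-core of $\lambda$ and $(\lambda^{(a)})$ its $p$-quotient. Littlewood's factorization [13, I.5, Ex. 24] gives
$$\Theta_\lambda(1,t)=\pm\frac{H_\lambda}{\prod_a H_{\lambda^{(a)}}}\sum_\mu \operatorname{sgn}_p(\mu)\,s_\mu(\mathbf a)\prod_{a}H_{\lambda^{(a)}}s_{\lambda^{(a)}/\mu^{(a)}}(\mathbf t').\tag{2.1}$$
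Here $\mu$ runs over the partitions with core $\kappa$, and $\operatorname{sgn}_p(\mu)=\pm1$ depends only on $\mu$. The factor in front is $p^w$ times a unit.

The skewing operator $\sum h_j^\perp \zeta^j$ is the substitution $t_j\mapsto t_j+\zeta^j$. Hence $H_\theta s_{\theta/\eta}=s_\eta^\perp\Theta_\theta$ has integer coefficients in the power sums. If $\rho$ has no part 1, the coefficient of $t_\rho t_1^{|\theta|-|\eta|-|\rho|}$ in it is
$$\gamma_{\eta,\rho}(\theta)=\sum_{\nu\vdash|\eta|}\frac{\chi^\eta(\nu)}{z_\nu z_\rho}\operatorname{Ch}_{\nu\cup\rho}(\theta).\tag{2.2}$$
Here $z_\nu$ is the centralizer order, and $\operatorname{Ch}_\pi(\theta)=(|\theta|)_{|\pi|}\,\chi^\theta(\pi,1,\dots,1)/\chi^\theta(1)$, which is zero if $|\pi|>|\theta|$.

The sum in (2.1) is therefore $\sum_iE_i\tau^{w-i}$, with
$$E_i=\sum \operatorname{sgn}_p(\mu)\,s_\mu(\mathbf a)\prod_a(-1/p)^{\ell(\rho^{(a)})}\gamma_{\mu^{(a)},\rho^{(a)}}(\lambda^{(a)}).\tag{2.3}$$
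The parts of each $\rho^{(a)}$ lie in $\{p,p^2,\dots\}$, and $\sum_a(|\mu^{(a)}|+|\rho^{(a)}|)=i$. There are at most $\lfloor i/p\rfloor$ such parts, so $v(E_i)\ge-\lfloor i/p\rfloor$.

The function $s_\kappa$ involves no $t_j$ with $p\mid j$, so $E_0=\pm1/H_\kappa$ is a unit. Finally, $e_i=(-p)^iE_i/E_0$. ∎

We number the coefficients from the lowest one by putting $b_y=a_{w-y}/a_w$. Expanding the powers of $1-t$ gives the basic formula
$$b_y=\binom wy\sum_{i=0}^w\alpha_i\,(y)_i,\qquad \alpha_i=\frac{e_i}{(w)_i}.\tag{2.4}$$
The partial fraction identity
$$\frac1{(w)_i}=\frac1{(i-1)!}\sum_{j=0}^{i-1}\binom{i-1}{j}\frac{(-1)^{i-1-j}}{w-j}\tag{2.5}$$
and the bound $v((i-1)!)<i/2$ show that
$$v(\alpha_i)>i/6-\log_pw\qquad(1\le i\le w).\tag{2.6}$$

**Theorem 2.1.** *Let $p$ be an odd prime and $\lambda$ a partition of $p$-weight $w\ge1$. Then $\chi^\lambda(p^l1^{N-pl})=0$ for at most $6\log_pw$ of the values $l=0,\dots,w$. In particular, at most $6\log_p w$ coefficients in (1.1) vanish.*

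*Proof.* We use Strassman's argument. Let $h$ be the largest index at which $v(\alpha_i)$ is minimal. Since $\alpha_0=1$, (2.6) gives $h\le6\log_pw$. The polynomial $\alpha_h^{-1}\sum\alpha_i(y)_i$ is $p$-integral and its reduction has degree $h$. Hence it has exactly $h$ zeros in $\mathcal O$. ∎

*Remark 1.* The theorem fails for $p=2$, where a self-conjugate $\lambda$ gives zero for every odd $l$.

## 3. Dependence of the expansion on $n$

From now on $\lambda=\delta_{pk+r}$, with $r$ fixed and $k\ge1$. We use the convention $\delta_{-1-k}=\delta_k$.

**Lemma 3.1.** *Each $e_i$ is a polynomial in $k$ of degree at most $2i$. The polynomial $f_i=p^{-c_i}e_i$ maps $\mathbb Z_p$ into itself, and $i!f_i\in\mathbb Z_p[k]$. Moreover, $e_i(k_0)=0$ for every $k_0\in\mathbb Z$ with $w(k_0)<i$.*

*Proof.* The set $\{\lambda_j-j\}$ consists of $n-1,n-3,\dots,1-n$ and all integers below $-n$. On each abacus runner, gaps and beads alternate in one block, so each component of the quotient is a staircase. Replacing $n$ by $n+p$ extends every block by one position at each end. Hence the core does not depend on $k$, and $\lambda^{(a)}=\delta_{k+d_a}$ with constant $d_a$. The sizes of these components add up to $w(k)$ identically in $k$.

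Every $\operatorname{Ch}_\pi$ is a polynomial with integer coefficients in the free cumulants of the diagram [9, 14]. It is therefore such a polynomial in the coefficients at infinity of the Cauchy transform. For $\delta_k$ this transform is
$$\mathcal G(\zeta)=\prod_{j=1}^k(\zeta+k+1-2j)\Big/\prod_{j=0}^k(\zeta+k-2j),$$
and it satisfies
$$\mathcal G(\zeta)\mathcal G(\zeta+1)=\frac1{\zeta^2+\zeta-k(k+1)}.$$
This relation determines the coefficients recursively, with division by 2 only. So $\operatorname{Ch}_\pi(\delta_k)\in\mathbb Z[\frac12][k(k+1)]$. Its degree in $k$ is at most $2|\pi|$, since it is bounded by $|\delta_k|^{|\pi|}$.

Substitute this into (2.2) and (2.3). The product of the denominators $z_\nu z_\rho$ divides $i!$. If $w(k_0)<i$, every term contains a factor $\operatorname{Ch}_\pi(\theta)$ with $|\pi|>|\theta|$ and vanishes. That $f_i$ maps $\mathbb Z_p$ into itself follows from Lemma 2.1 by continuity. ∎

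Put $M=9$ if $p=3$, and $M=p$ otherwise.

**Lemma 3.2.**

*(a) If $k\in\mathbb Z_p+M\mathcal O$, then $v(e_i(k))\ge 11i/18$.*

*(b) If $k\in\mathbb Z_p$, $k_0\in\mathbb Z$ and $w(k_0)<i$, then $v(e_i(k))\ge c_i+v(k-k_0)-\lfloor\log_pi\rfloor$.*

*Proof.* By Lemma 3.1 and Mahler's expansion, for any $k_0\in\mathbb Z_p$ the polynomial $f_i$ is a $\mathbb Z_p$-combination of the polynomials $(k-k_0)_h/h'!$, where $h'=\min(h,i)$.

On $k_0+M\mathcal O$ these have valuation at least
$$-v(\lfloor h'/M\rfloor!)\ge-\frac{i}{M(p-1)}\ge-\frac i{18},$$
which gives (a). In case (b) the term $h=0$ is absent, and $(k-k_0-1)_{h-1}$ is divisible by $(h'-1)!$. ∎

**Lemma 3.3.** *If $\sigma=1$, then $b_1=0$, that is, $\alpha_1=-1$.*

*Proof.* The function $\psi=Q^{[m]}_{n+1}/Q^{[m]}_n$ solves $\psi''=-2(\ln Q^{[m]}_n)''\psi$ [1]. By Lemma 2.1, $Q_n^{[m]}$ is proportional to $z^{m(m+1)/2}(1+cz^p+\cdots)$, and $\psi$ is proportional to $z^{-m}(1+c'z^p+\cdots)$. In the coefficient of $z^{m-1}$ the terms with $c'$ cancel, leaving $2p(p-1)c=0$. ∎

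## 4. Coefficients of the Yablonskii–Vorob'ev polynomials

By Lemma 3.3, formula (2.4) becomes
$$b_y=\binom wy(1-y)^\sigma F_w(k,y),\qquad F_I(k,y)=1+\sum_{i=1+\sigma}^I\alpha_i(k)P_i(y),\tag{4.1}$$
where $P_i(y)=(y)_i/(1-y)^\sigma\in\mathbb Z[y]$.

Call an integer $j\ge0$ *regular* if $j=w(k_0)$ for some $k_0\in\mathbb Z$, and *singular* otherwise. By Lemma 3.1, the rational function $\alpha_i(k)$ can have poles in $\mathcal O$ only where $w(k)$ is a singular integer $j<i$. These poles are simple.

Call a positive integer $k$ *good* if
$$v(w(k)-j)\le1+j/3\quad\text{for every singular } j.\tag{4.2}$$
Only $j=O(\log 2k)$ can violate this condition.

**Lemma 4.1.** *If $k$ is good, then $v(\alpha_i(k)P_i(y))>0$ for all $y\in\mathbb Z_p$ and $i\ge1+\sigma$.*

*Proof.* The value $P_i(y)$ is divisible by $(i-1-\sigma)!$. By (2.5) it suffices to prove
$$v\bigl(e_i/(w-j)\bigr)>\sigma v(i-1)\qquad(0\le j<i),\tag{4.3}$$
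where the last term is zero if $\sigma=0$, and the left side is defined by continuity if $w=j$.

First let $j$ be singular. If $\sigma=0$, then $1+\lfloor j/3\rfloor<c_{j+1}\le c_i$, as required. If $\sigma=1$, then $p\mid w$, so only $p\mid j$ needs attention. In that case $j\ge2p$ and $i\ge7$. Hence $v(i-1)<(i-2)/3$, and (4.3) follows from (4.2) and $c_i\ge2i/3$.

Now let $j=w(k_0)$. If $\sigma=0$, then $v(w-j)=v(k-k_0)$, and Lemma 3.2(b) gives the lower bound $c_i-\lfloor\log_pi\rfloor>0$.

If $\sigma=1$, take $k_0\ge0$. Then $w-j=\frac p2(k-k_0)(k+k_0+1)$, and one of the two linear factors has valuation at most $v(2k_0+1)$. Apply Lemma 3.2(b) at the zero of the other factor. It remains to check that
$$c_i>1+\lfloor\log_pi\rfloor+v(2k_0+1)+v(i-1),\qquad\text{given } pk_0(k_0+1)/2<i.$$

- For $2\le i\le p$ we have $k_0=0$, and the inequality holds unless $i=p=3$.
- For $i>p$ the right side is at most $1+3\lfloor\log_pi\rfloor$. This is less than $c_i$ unless $p=3$ and $i\in\{4,5,6,9,10\}$.
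- For $p=3$ and $i=5,6,9,10$ the right side is at most $3,3,4,6$, while $c_i=4,4,6,7$.

There remain $p=3$, $\sigma=1$, $i=3,4$. The formulas in [12, section 3] read, in our notation,
$$b_3=\frac w{525},\qquad b_4=-\frac{w(w-3)}{50050}.$$
Since $3\mid w$, formula (4.1) gives
$$1-3\alpha_2-3\alpha_3=\frac{-1}{175(w-1)(w-2)}\equiv1\pmod 9,$$
$$1-4\alpha_2-8\alpha_3-8\alpha_4=\frac{4}{25025(w-1)(w-2)}\equiv1\pmod 3.$$
The case $i=2$ gives $v(\alpha_2)\ge1$. Therefore $v(\alpha_3)\ge1$ and $v(\alpha_4)\ge1$. ∎

**Theorem 4.1.** *If $n=pk+r$ and $k$ is good, then for all $0\le l\le w$*
$$A_{n,pl}=\binom wl(l+1-w)^\sigma\,U_{n,l},\qquad U_{n,l}\in1+p\mathbb Z_p .$$

*Proof.* We have $A_{n,pl}=4^{ml}b_{w-l}/b_w$, where $4^m\equiv1$ and $(1-w)^\sigma\equiv1\pmod p$. Apply (4.1) and Lemma 4.1. ∎

**Lemma 4.2.** *Good integers have positive lower density in every residue class modulo $M$.*

*Proof.* Each $j$ excludes at most two residue classes, and only $O(\log Y)$ values of $j$ matter for $k\le Y$. So it suffices to show that the excluded densities within one class add up to less than $1/M$.

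Let $\sigma=0$. Then $w$ permutes the residues modulo every power of $p$, and $j$ excludes one class modulo $p^{2+\lfloor j/3\rfloor}$. The values $j$ affecting a given class modulo $p$ have distinct $\lfloor j/3\rfloor$. Their total is at most $1/(p(p-1))$. For $p=3$ it is at most $1/18$, because $0,1,2$ are regular.

Let $\sigma=1$. Then $j=pj'$ with $j'\ge2$, and $j$ excludes the solutions of
$$(2k+1)^2\equiv8j'+1\pmod{p^h},\qquad h=1+\lfloor j/3\rfloor.$$
These have density at most $2p^{-\lceil h/2\rceil}$, and distinct $j'$ give distinct $h$. For $p\ge5$ we have $h\ge4$, so the total is at most $3/p^2$. For $p=3$ the values $j'=3,6$ are regular, and for $j'=2,4,5,7,8$ the congruence is insoluble modulo 9. So $h\ge10$ and the total is at most $4/243$. ∎

*Remark 2.* For $p=3$ these bounds show that Theorem 4.1 applies to more than 88% of all $n$.

## 5. Polynomials with a vanishing coefficient

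The following theorem also covers the indices that are not good.

**Theorem 5.1.** *The number of pairs $(n,l)$ with $n\le X$, $0\le l\le w$ and $A_{n,pl}=0$, other than those with $\sigma=1$ and $l=w-1$, is $O(X^{1/2+\varepsilon})$.*

Fix $r$, let $X$ be large, and put $L=\log X$. Call $(k,y)$ *exceptional* if $1\le k\le X$, $0\le y\le w(k)$, $b_y=0$, and $y\ne1$ in case $\sigma=1$. Then $y\le pX^2$. By (2.6) and (4.1), an exceptional pair satisfies
$$v(F_I(k,y))>I/6-\log_pw\qquad(I\le w).\tag{5.1}$$
By Theorem 2.1, each $k$ occurs in $O(L)$ exceptional pairs.

We first place these pairs on algebraic curves, following the auxiliary curve method of Bombieri–Pila [3] and Heath-Brown [10].

**Lemma 5.1.** *All but $L^{O(1)}$ exceptional pairs lie on $L^{O(1)}$ curves over $\mathbb Q$, each of degree $O(L^2)$.*

*Proof.* Put $K=\lceil CL^2\rceil$ with a large constant $C$, and let $R=\lceil5K\log_pX\rceil$ and $I=7R$. Discard the $k$ with $w(k)<I$. For the remaining pairs, (5.1) gives $v(F_I)\ge R$.

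The nonzero functions $\alpha_i$ with $i\le I$ have $O(I^2)$ zeros and poles. Call a class $k_0+p^s\mathbb Z$ *clean* if the disc $k_0+p^s\mathcal O$ contains none of them. For each $s$ only $O(I^2)$ classes are not clean. Hence all but $O(I^2)$ integers $k\le X$ lie in a union of $O(I^2L)$ clean classes.

Split each of these into $p$ subclasses. In a subclass containing exceptional pairs, take $k_0$ from one of them and write $k=k_0+p^st$, so that $p\mid t$. Cleanness implies $\alpha_i(k)\in\alpha_i(k_0)\,\mathbb Z_p[[t]]$.

Let $h=O(L)$ be the largest index $i\le I$ minimizing $v(\alpha_i(k_0))$. Then $\Phi=F_I/\alpha_h(k_0)$ lies in $\mathbb Z_p[[t]][y]$. Modulo $(p,t)$ it is a nonzero polynomial of degree at most $h$. By Nakayama's lemma the ring
$$\Lambda=\mathbb Z_p[[t]][y]/(p^R,t^R,\Phi)$$
has at most $p^{hR^2}$ elements. Evaluation at any exceptional pair of the subclass is a homomorphism $\Lambda\to\mathbb Z/p^R$.

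There are more than $X^{K^3}$ polynomials in $k,y$ of degree less than $K$ in each variable with integer coefficients in $[0,X^K]$. For large $C$ this exceeds $p^{hR^2}$, so two of them agree in $\Lambda$. At each exceptional pair of the subclass, their difference is divisible by $p^R\ge X^{5K}$ and has ordinary absolute value less than $X^{5K}$. Hence it vanishes there. ∎

Graphs of polynomials may contain many integer points, so they need a separate argument.

**Lemma 5.2.** *Let $q\in\mathbb Q[k]$ have degree at most 3 and coefficients of height $X^{O(1)}$. Then $O(L^3)$ exceptional pairs satisfy $y=q(k)$.*

*Proof.* Put $J=\lceil L^3\rceil$ and
$$g_i=\alpha_i\,P_i(q),\qquad G_I=F_I(k,q(k)),\qquad G=G_J.$$
The function $G_I$ has denominator $(w)_I$ and a numerator of degree at most $5I$.

Take an exceptional pair $(k_0,q(k_0))$ with $w(k_0)\ge J$. Let $D$ be the largest closed disc about $k_0$, inside $k_0+M\mathcal O$, on which $|q|\le1$. Its radius is $p^{-s_0}$ with $1\le s_0\ll L$.

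*Step 1. There is a point $k^*\in D$, of degree at most 3 over $\mathbb Q$ and height $X^{O(1)}$, at which $G$ is regular and $v(G(k^*))=0$.*

If $D=k_0+M\mathcal O$, take the least good integer in this class and apply Lemmas 4.1 and 4.2.

Otherwise $q$ maps $D$ onto $\mathcal O$, and $v(q')\ge-s_0$ on $D$. Choose $k',k''\in D$ with $q(k')=0$ and $q(k'')=1+\sigma$. At both points $P_i(q)=0$ for $i>1+\sigma$. Also $v(\alpha_{1+\sigma})>0$ on $\mathcal O$, since by Lemma 3.1 the polynomial $e_{1+\sigma}$ is divisible by $pw$ in $\mathbb Z_p[k]$ if $\sigma=1$, and by $pk$ if $\sigma=0$. So if $w(k')$ or $w(k'')$ is not a singular integer, the corresponding point serves as $k^*$.

Suppose both values are singular. Let $j$ be the larger one, attained at $k^*$. There are two cases.

- If the values differ, then $p^{-s_0}\ge|w(k')-w(k'')|\ge1/j$.
- If they agree, then $\sigma=1$, $k''=-1-k'$ and $p^{-2s_0}\ge|8j/p+1|$.

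In both cases $s_0\le\log_pj$, and the inequality $s_0>v(M)$ forces $j\ge25$.

For $1+\sigma<i\le j$ we have $g_i(k^*)=0$. For $i>j$ the simple pole cancels against the zero of $P_i(q)$, and
$$g_i(k^*)=\pm\frac{e_i(k^*)\,P_i'(q(k^*))\,q'(k^*)}{j!\,(i-1-j)!\,w'(k^*)}.$$
Here $P_i'(q(k^*))$ is divisible by $(i-3)!$, and $v(w'(k^*))\le1+\log_pj$. Lemma 3.2(a) now gives
$$v(g_i(k^*))\ge 11i/18-1-3\log_pi>0\qquad(i\ge26).$$
This completes Step 1.

*Step 2. Comparison of the sizes of $G$ on different discs.*

For $a\in D$ and $s\ge s_0$, let $V(s)$ be the Gauss valuation of $G$ on the disc $|k-a|\le p^{-s}$. For a polynomial $\sum u_h(k-a)^h$ this means $\min_h(v(u_h)+hs)$. The function $V$ is piecewise linear. Its slope is the number of zeros minus the number of poles in the disc, and $V(s_0)$ does not depend on $a$.

The Gauss valuation of $w-j$ is at most $1+2s$. By (2.5) and Lemma 3.2(a), that of $g_i$ is at least $i/9-1-2s$.

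Put $W(s)=V(s)+2s+2\ge1$. Near any given $s$, the terms with $i>9W(s)$ do not affect $V$. So we may compute its slopes from some $G_I$ with $I\le10W(s)$. The integers $j$ giving poles of $G_I$ in the disc are congruent modulo $p^{\lceil s\rceil}$. Hence the disc contains at most $20W(s)p^{-s}+2$ such poles.

It follows that $-W'\le20Wp^{-s}+2$, and Gronwall's inequality gives
$$W(s_0)\ll W(s)+s.\tag{5.2}$$

Now let $a=k_0$. The poles are at most quadratic over $\mathbb Q_p$, so the slope of $V$ can increase only at $s\in\frac12\mathbb Z$. There it increases by at most $20Wp^{-s}+2$. The initial slope is at most $50W(s_0)$. Put
$$Y(s)=W(s_0)+2+\sup_{s_0<s'<s}\max(V'(s'),0).$$
Then $W(s)\le sY(s)$, and at each half-integer $Y$ grows to at most $(1+20sp^{-s})Y+2$. The product of the factors $1+20sp^{-s}$ converges. Therefore
$$W(s)\ll s\,(W(s_0)+s).\tag{5.3}$$

*Step 3. Counting.*

First take $a=k^*$. By Liouville's inequality there is an $s=O(L)$, $s\ge s_0$, for which the disc contains no zero of $(w)_J$ other than possibly $k^*$. Then $G$ has no pole in it, and $V(s)\le0$ by Step 1. So (5.2) gives $W(s_0)\ll L$.

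Next take $a=k_0$ and $s=\max(s_0,\,1+\log_pX)$. By (5.3), $V(s)\ll L^2$. On the other hand, (5.1) gives $v(G(k_0))\gg L^3$. So $|G|$ is not constant on this disc, and the disc contains a zero or a pole of $G$.

These discs are disjoint for different $k_0\le X$, and $G$ has at most $7J$ zeros and poles. At most $J$ values of $k_0$ have $w(k_0)<J$. This proves the lemma. ∎

*Proof of Theorem 5.1.* We use two known bounds.

- A $\mathbb Q$-irreducible plane curve of degree $d$ has $O(d^3B^{1/d}(\log B+d))$ integer points of height at most $B$ [6, Theorem 3].
- Let $P\in\mathbb Z[k,y]$ be absolutely irreducible of bounded degree, and let $B_1\le B_2$. Let $\mathcal T$ be the largest value at $(B_1,B_2)$ of a monomial occurring in $P$. Then $P$ has $O(B_2^\varepsilon\exp(\log B_1\log B_2/\log\mathcal T))$ integer zeros in the box with sides $B_1,B_2$ ([10, Theorem 15]; see also [5]).

The curves of Lemma 5.1 have $L^{O(1)}$ components irreducible over $\mathbb Q$. By the first bound with $B=pX^2$, each component of degree at least 4 carries $X^{1/2}L^{O(1)}$ pairs.

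Consider a component of degree at most 3 carrying at least ten pairs. By Bézout's theorem it is absolutely irreducible and is determined by these pairs. Its equation therefore has height $X^{O(1)}$.

If the equation contains a monomial $k^ay^b$ with $a+2b\ge4$, the second bound with $B_1=X$ and $B_2=pX^2$ gives $O(X^{1/2+\varepsilon})$ pairs. Otherwise it has the form $(\alpha k+\beta)y=S(k)$, with integer coefficients and $\deg S\le3$. There are three cases.

- If $\alpha\ne0$, then $\alpha k+\beta$ divides the integer $\alpha^3S(-\beta/\alpha)$, which is nonzero by irreducibility. This leaves $O(X^\varepsilon)$ values of $k$.
- If $\alpha=0\ne\beta$, Lemma 5.2 applies.
- If $\alpha=\beta=0$, the value of $k$ is fixed, and there are $O(L)$ pairs.

Summing over the components and over the $p$ values of $r$ completes the proof. ∎

## 6. Coefficients modulo 2

Let $m=1$. The polynomial $T_n(x)=\Theta_{\delta_n}(x,1)$ has the integer coefficients $(-4)^{-l}A_{n,3l}$ and satisfies [12]
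$$T_{n+1}T_{n-1}=xT_n^2+T_nT_n''-T_n'^2.\tag{6.1}$$
Kaneko and Ochiai observed numerically that irreducible factors of arbitrarily high degree seem to occur in $T_n$ modulo 2. Let $\psi_N$ be the division polynomials of the elliptic curve $\eta^2+\eta=\xi^3$.

**Theorem 6.1.** *For all $n\ge0$,*
$$T_n(\xi^4+\xi)\equiv\psi_{2n+1}(\xi)\pmod2.$$
*In particular, for $n\ge1$ the reduction of $T_n$ is squarefree and has an irreducible factor of degree at least $\log_4(2n)$.*

*Proof.* Write $\xi=\wp(u)$, so that $\psi_2^2=\wp'^2=4\xi^3+1$ and $\psi_3=3\xi^4+3\xi$. The classical identities
$$\psi_{N+2}\psi_{N-2}=\psi_N^2\psi_2^2\,(\wp(2u)-\wp(Nu)),$$
$$(\ln\psi_N)_{uu}=N^2(\wp(u)-\wp(Nu)),\qquad \wp(2u)=\xi-\psi_3/\psi_2^2$$
give
$$\psi_{N+2}\psi_{N-2}=-\psi_3\psi_N^2+N^{-2}\psi_2^2\,\bigl(\psi_N(\psi_N)_{uu}-(\psi_N)_u^2\bigr).$$

For odd $N$ we have $\psi_N\in\mathbb Z[\xi]$. Modulo 2 we have $\psi_2^2\equiv1$, and the last bracket reduces to the same expression with $\xi$-derivatives. Put $x=\xi^4+\xi$. Then $x\equiv\psi_3$ and $dx/d\xi\equiv1$, so the identity becomes (6.1). The initial values agree and the $T_n$ are monic. The congruence follows by induction in $\mathbb F_2[\xi]$.

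The curve has good reduction at 2, so $\psi_{2n+1}$ is separable modulo 2. Hence so is $T_n$.

Take a point of exact order $2n+1$ on the reduced curve, with abscissa $\xi$. Let $d$ be the degree of $\xi^4+\xi$ over $\mathbb F_2$. Then $\xi^{4^d}+\xi\in\mathbb F_4$, and so $\xi^{4^{2d}}=\xi$. Doubling acts on abscissas by $\xi\mapsto\xi^4$. Therefore $2^{2d}\equiv\pm1\pmod{2n+1}$, which gives $4^d\ge2n$. ∎

## 7. Conclusion

The expansion (2.4) treats all coefficients of $Q_n^{[m]}$ at once when $2m+1$ is prime. It gives a converse of the structure result of [8]: outside a set of $O(X^{1/2+\varepsilon})$ indices $n\le X$, every power allowed by symmetry occurs, except the second lowest when $2m+1$ divides $2n+1$. For the remaining indices only $O(\log n)$ powers can be missing.

We have not proved that the exceptional set is empty, and composite values of $2m+1$ are not covered.
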